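\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newenvironment{Proof}{\removelastskip\par\medskip
\noindent{\em Proof.} \rm}{\penalty-20\null\hfill$\square$\par\medbreak}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

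\begin{document}
\title{A short proof of the supersingular modularity lifting theorem of Jarvis and Manoharmayum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jarvis and Manoharmayum proved a modularity lifting theorem for finite flat $\ell$-adic
representations of supersingular type, over totally real fields with ramification indices at most
$\ell-1$ above $\ell$. We give a simpler proof of the full theorem. At $\ell$, the tangent space is
bounded by Kummer theory on a Lubin--Tate group, with no Dieudonn\'e theory. Away from $\ell$, the
geometry behind Taylor's Ihara avoidance is reduced to the equation $ac=(\zeta-\zeta^{-1})b$. One
compactness argument then treats all levels at once.
\end{abstract}

\section{Introduction}
Let $F$ be a totally real number field and $\ell$ an odd prime. A two-dimensional $\ell$-adic
representation of $G_F$ is called {\sl modular} if it is isomorphic to the representation
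$\rho_\pi$ attached in \cite{Ca} and \cite{Ta1} to a cuspidal Hilbert eigenform $\pi$ of parallel
weight~2. The method of Wiles and Taylor--Wiles (\cite{Wi},~\cite{TW}) passes modularity from one
lift of a residual representation to another. Jarvis and Manoharmayum~\cite{JM} carried this out
for finite flat representations of supersingular type, allowing some ramification of $F$ at
$\ell$. One of their applications was the modularity of semistable elliptic curves over
$\Q(\sqrt2)$.

Their proof bounds a local tangent space by computing with Conrad's Honda systems over a ramified
base~\cite{Co}, extending a calculation of Ramakrishna~\cite{Ram}. It then patches at minimal level,
following Diamond~\cite{Di} and Fujiwara~\cite{Fu}, raises the level by Ihara's lemma and a numerical
criterion, and appeals to the level lowering of Skinner and Wiles~\cite{SW}.

The shortest route that we know in the later literature combines Kisin's far more general
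work~\cite{Ki} with Taylor's device for avoiding changes of level~\cite{Ta2}. Gee~\cite{Ge} gives a
streamlined account of the global argument in the Fontaine--Laffaille case. Even in the setting of
\cite{JM}, this route has two substantial local inputs. At $\ell$, the deformation rings are studied
through a classification of finite flat group schemes by semilinear algebra. Away from $\ell$, one
needs the irreducible components of Taylor's deformation rings, of their special fibres and of their
completed tensor products. We replace each input by a direct argument of about a page.

\subsection*{The simplifications}
{\em At $\ell$.} The residual representation is locally the $\ell$-torsion of a Lubin--Tate group.
The fibres of a finite flat self-extension are torsors under this group scheme, so they are Kummer
classes. The required bound then follows from the formal logarithm and the Newton polygon of
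$z^{\ell^2}-z=\beta$. This replaces \S2 and the appendix of \cite{JM}, together with the theory on
which they rest. Kummer theory for $\mathbb{G}_m$ is the familiar tool in the ordinary case
(\cite{Wi},~\cite{DDT}), and the description of torsors by formal groups is classical
(see~\cite{MR}), but we have not seen the supersingular bound obtained in this way.

{\em Away from $\ell$.} We use Taylor's idea \cite{Ta2} of comparing two inertial conditions which
agree modulo $\ell$. Once a stable line is chosen, both conditions are given by the single equation
$ac=(\zeta-\zeta^{-1})b$, where $\zeta^\ell=1$. A monomial substitution then proves the irreducibility
statement, for all the bad primes together. Adjoining a stable line is a device used by
Kisin~\cite{Ki} and Snowden~\cite{Sn}; related explicit descriptions of these rings are due to
Shotton~\cite{Sh} and Calegari~\cite{Cal}.

{\em Globally.} The patching is that of Taylor--Wiles, Diamond, Fujiwara and Kisin, with some steps
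removed. We patch one sequence of modules, and we relate Galois representations to diamond operators
only through a trace identity. Thus we need no $U_x$ operators, no pairings, no structure theorem for
deformations at the auxiliary primes and no depth estimates. The choice of auxiliary primes is the
standard one from \cite{DDT}; we include proofs, since $\ell=3$ and $\ell=5$ need care.

\subsection*{Results assumed}
We use no result of \cite{JM}, and no theorem on modularity lifting or on changing the level. Besides
class field theory, we quote Raynaud's uniqueness theorem, the existence of deformation rings, Wiles's
formula for Selmer groups, two facts on finite subgroups of $\mathrm{PGL}_2$, the Jacquet--Langlands
correspondence, soluble base change, and the local properties of $\rho_\pi$. Each is stated where it
is used. The local properties of $\rho_\pi$ at $\ell$ do depend on $\ell$-adic Hodge theory. They
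serve only to translate between `finite flat' and `level prime to $\ell$', a translation which the
earlier proofs also require.

\subsection*{Notation}
We write $G_K$ for the absolute Galois group of a field $K$, $H^i(K,-)$ for its cohomology, and
$\epsilon_\ell$ for the cyclotomic character. At a prime $x$ of $F$, the inertia group is $I_x$ and
the residue field is $k_x$, of order $q_x$. If $x\nmid\ell$, we fix an arithmetic Frobenius element
$\phi_x$ and an element $\sigma_x\in I_x$ generating tame inertia, so that
$\phi_x\sigma_x=\sigma_x^{q_x}\phi_x$ in the tame quotient. Local reciprocity sends $\sigma_x$ to a
generator $\delta_x$ of $k_x^\times$.

Let $\omega_2$ be the character by which the inertia group of $\Q_\ell$ acts on
$\ell^{1/(\ell^2-1)}$. It takes values in $\F_{\ell^2}^\times$, and $\Omega_2$ denotes the resulting
two-dimensional representation over $\F_\ell$.

If $K/\Q_\ell$ is finite, a finite $G_K$-module is {\sl finite flat} if it is the generic fibre of a
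finite flat commutative group scheme over $\cO_K$, called a {\sl model}. The property passes to finite
sums and subquotients (\cite{Ray}, \S2.1). An $\ell$-adic representation is finite flat if all finite
quotients of a stable lattice are, and similarly over complete local rings. The subspace
$H^1_f(K,\ad^0\rb)$ of $H^1(K,\ad^0\rb)$ consists of the classes for which the corresponding
self-extension of $\rb$ is finite flat.

\subsection*{Summary of results}
We prove the main theorem of \cite{JM}, which is Theorem~1.1 there and is restated as Theorem~7.1.

\begin{theorem}\label{main}
Let $F$ be a totally real field and $\ell$ an odd prime such that $F_v/\Q_\ell$ has ramification index
at most $\ell-1$ for every $v|\ell$. Let $\rho:G_F\to\GL_2(\overline{\Q}_\ell)$ be continuous,
unramified almost everywhere and finite flat at the primes above $\ell$, with determinant
$\epsilon_\ell$. Suppose that its reduction $\rb$ satisfies the following.
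\begin{enumerate}
\item[(i)] $\rb|_{I_v}\sim\Omega_2|_{I_v}$ for every $v|\ell$.
\item[(ii)] The restriction of $\rb$ to $G_{F(\zeta_\ell)}$ is absolutely irreducible. If $\ell=5$ and
this restriction has projective image $A_5$, then $[F(\zeta_5):F]=4$.
\item[(iii)] Some modular lift $\rho_0$ of $\rb$ is finite flat at the primes above $\ell$.
\end{enumerate}
Then $\rho$ is modular.
\end{theorem}

Sections~\ref{flat} and~\ref{tame} contain the two local arguments. Sections~\ref{global}--\ref{patch}
prove the theorem under extra local assumptions, which section~\ref{final} removes by base change. The
isomorphisms $R\cong\mathbb{T}$, which are intermediate steps in \cite{JM}, are neither used nor
recovered.

\section{Flat deformations and Kummer theory}\label{flat}
In this section we bound the flat tangent space. Put $\F=\F_{\ell^2}$, and let $\Z_{\ell^2}$ be its
Witt ring. We fix an extension $K/\Q_\ell$ containing $\Z_{\ell^2}$, of degree $d$ and ramification
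index $e\le\ell-1$. Its valuation $v_K$ is normalised by $v_K(\ell)=e$.

Let $\cG$ be the Lubin--Tate formal $\Z_{\ell^2}$-module \cite{LT} with
$$[\ell](X)=\ell X+X^{\ell^2}.$$
If $u^{\ell^2-1}=1$, then $[u](X)=uX$, since $uX$ commutes with $[\ell]$. We identify these roots of
unity with $\F^\times$. Choose $\xi$ with $\xi^{\ell^2-1}=-\ell$, and set
$$L=K(\xi),\qquad\Gamma=\mathrm{Gal}(L/K),\qquad\chi(\gamma)=\gamma(\xi)/\xi.$$
The order of $\Gamma$ is prime to $\ell$. The module $V=\cG[\ell](\overline K)$ is the $\F$-line
spanned by $\xi$, and $G_K$ acts on it through $\chi$. On inertia, $\chi$ is $\omega_2$ and has order
at least $(\ell^2-1)/e\ge\ell+1$, so $\chi\ne\chi^\ell$ there. Thus $V$, regarded as a two-dimensional
representation over $\F_\ell$, restricts on inertia to $\Omega_2$, and this restriction is
irreducible.

Raynaud proves (\cite{Ray}, Proposition~3.3.2) that when $e\le\ell-1$, a simple $\F$-vector space
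scheme over $K$ has at most one model, unless it has exactly two, one \'etale and one multiplicative.
Since $V$ is ramified, {\em its only model is $\cG[\ell]$.}

Write $\cM$ for the maximal ideal $\m_L$ of $\cO_L$ with the group law of $\cG$. The Kummer map
$$\kappa:\cM/\ell\cM\hookrightarrow H^1(L,V),\qquad
\kappa(a)(\sigma)=\sigma(b)-_{\cG}b\quad\mbox{where }[\ell](b)=a,$$
is $\F[\Gamma]$-linear. The next lemma is well known.

\begin{lemma}\label{torsor}
If $T$ is a $\cG[\ell]$-torsor over $\cO_L$, the class of its generic fibre lies in the image of
$\kappa$.
\end{lemma}

\begin{Proof}
Write $T=\Spec B$. The special fibre $\overline T$ has a single geometric point, which is rational
because the residue field is perfect. So each tensor power $B^{\otimes j}$ is local, and its maximal
ideal is a group $\cG(B^{\otimes j})$ under the law of $\cG$. Filter the \v{C}ech complex
$$\cG(B)\longrightarrow\cG(B\otimes B)\longrightarrow\cG(B\otimes B\otimes B)$$
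by the ideals $\m_L^nB^{\otimes j}$, $n\ge1$. The top graded piece is the \v{C}ech complex of $\cG$ for
the cover $\overline T\to\Spec\cO_L/\m_L$, and each of the others is that of $\mathbb{G}_a$. This cover
has a section, so the graded pieces are exact in the middle. By completeness, so is the complex
itself.

The difference map $T\times T\to\cG[\ell]$ is a cocycle. Hence there is a map $b:T\to\cG$ with
$b(t')-_{\cG}b(t)=t'-t$. For $t\in T(\overline L)$ and $\sigma\in G_L$, we obtain
$\sigma(b(t))-_{\cG}b(t)=\sigma(t)-t\in V$. Therefore $a=[\ell](b(t))$ lies in $\cM$, and $\kappa(a)$
is the class of the generic fibre.
\end{Proof}

\begin{theorem}\label{bound}
We have $\dim_{\F_\ell}H^1_f(K,\ad^0V)\le d+1$.
\end{theorem}

\begin{Proof}
As $\ell\nmid\#\Gamma$, restriction to $L$ gives an isomorphism
$$H^1(K,\End_{\F_\ell}V)\cong\Hom_{\F_\ell[\Gamma]}(V,H^1(L,V)).$$
It takes an extension $0\to V\to E\to V\to0$ to the map sending a point of $V$ to the class of the
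fibre above it. Suppose that $E$ has a model $\mathcal{E}$. The closure $\mathcal{E}'$ of the submodule
$V$ is a model of $V$, so it is $\cG[\ell]$. Each point of the quotient $V$ extends to an
$\cO_L$-point of the finite scheme $\mathcal{E}/\mathcal{E}'$, and the fibre of $\mathcal{E}$ above
that point is a $\cG[\ell]$-torsor. By Lemma~\ref{torsor}, a finite flat class is therefore a
$\Gamma$-equivariant map
$$c:V\longrightarrow\cM/\ell\cM.$$

Write $c=c'+c''$, where $c'$ is $\F$-linear and $c''$ is conjugate-linear. These two maps are
determined by their values at $\xi$, which lie in the $\chi$- and $\chi^\ell$-eigenspaces of
$\cM/\ell\cM$ respectively. Taking eigenspaces for $\Gamma$ is exact, and since $[u](X)=uX$, the
$\chi^j$-eigenspace of $\cM$ is
$$\cM(\chi^j)=\m_L\cap K\xi^j.$$

The logarithm of $\cG$ identifies a subgroup of finite index in $\cM(\chi^\ell)$ with a lattice in
$K\xi^\ell$. Also $\cM(\chi^\ell)$ is torsion-free, because the $\ell$-torsion $V$ of $\cM$ lies in
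$\cM(\chi)$. So $\cM(\chi^\ell)\cong\Z_\ell^d$, and $c''$ is confined to a space of dimension $d$.

Now suppose that $c$ has trace zero, and choose $i\in\F^\times$ with $i^\ell=-i$. Conjugate-linear
endomorphisms of $V$ anticommute with $i$, so they have trace zero, while the $\F$-linear endomorphisms
of trace zero form the line $\F_\ell i$. Hence $c'$ is the class $i\psi$ for a homomorphism
$\psi:G_K\to\F_\ell$. It remains to prove that $\psi$ is unramified, as this confines $c'$ to a line.

Since $0<v_K(\xi)<1$, we have $\cM(\chi)=\xi\cO_K$. So $c'(\xi)$ is represented by $a=-\ell\xi\beta$
with $\beta\in K$ and $v_K(\beta)\ge-e>-\ell$. On putting $b=\xi z$, the equation $[\ell](b)=a$ becomes
$$z^{\ell^2}-z=\beta.$$
The field $L(z)$ is cut out by $\psi|_{G_L}$, so $\ell^2\nmid[L(z):K]$. If $v_K(\beta)$ were negative,
then $v_K(z)=v_K(\beta)/\ell^2$ would have denominator exactly $\ell^2$, which is impossible. So $\beta$
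is integral, and the equation has separable reduction. Thus $\psi|_{G_L}$ is unramified, and so is
$\psi$, because $\ell\nmid[L:K]$.
\end{Proof}

\begin{corollary}\label{localterm}
Let $k$ be a finite extension of $\F_\ell$, and let $W=\ad^0(V\otimes_{\F_\ell}k)$. Then
$\dim_kH^1_f(K,W)-\dim_kH^0(K,W)\le d$.
\end{corollary}

\begin{Proof}
Expand a finite flat class as $\sum c_j\otimes\alpha_j$, where $(\alpha_j)$ is a basis of $k$ over
$\F_\ell$. The extension $c_j$ is obtained by pulling back along $V\hookrightarrow V\otimes k$ and
pushing out along the $j$th coordinate $V\otimes k\twoheadrightarrow V$. It is a subquotient, so it is
finite flat. Thus $H^1_f(K,W)\subset H^1_f(K,\ad^0V)\otimes k$. Finally, $i$ is a non-zero element of
$H^0(K,W)$.
\end{Proof}

\section{Local deformations away from $\ell$}\label{tame}
We next study the matrices which will be the images of $\phi_x$ and $\sigma_x$ at the bad primes. From
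now on, $\cO$ is the ring of integers of a finite extension of $\Q_\ell(\zeta_\ell)$, with uniformiser
$\lambda$ and residue field $k$. Fix a set $\Sigma$ with $s$ elements, positive integers
$q_x\equiv1\pmod\ell$ for $x\in\Sigma$, and an integer $r\ge0$. Put
$$h=1+3s+r.$$

Let $P$ be the universal complete local $\cO$-algebra carrying
\begin{itemize}
\item $2\times2$ matrices $\Phi_x,\Psi_x$ for $x\in\Sigma$, congruent to $1$ modulo the maximal ideal,
with $\det\Phi_x=q_x$ and $\det\Psi_x=1$, and
\item elements $w_1,\dots,w_r$ of the maximal ideal.
\end{itemize}
It is a power series ring in $6s+r$ variables. For $\zeta\in\cO$ with $\zeta^\ell=1$, let $X_\zeta$ be
the closed subset of $\Spec P$ defined by
$$\Phi_x\Psi_x=\Psi_x^{q_x}\Phi_x,\qquad\tr\Psi_x=\zeta+\zeta^{-1}\qquad(x\in\Sigma).$$
As $\zeta\equiv1\pmod\lambda$, all the $X_\zeta$ have the same points of characteristic $\ell$. The
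following is the form of Taylor's local results (\cite{Ta2}, \S3) that we need.

\begin{proposition}\label{components}
\begin{enumerate}
\item If $\zeta\ne1$, then $X_\zeta$ is irreducible, of dimension at most $h$.
\item $X_1$ is a union of irreducible closed sets $Z_J$, for $J\subset\Sigma$, of dimension at most
$h$. Each $Z_J$ has a point of characteristic $\ell$ which lies on none of the others.
\end{enumerate}
\end{proposition}

\begin{Proof}
Let $Y$ be the closed subscheme of $(\mathbb{P}^1_P)^\Sigma$ on which, for every $x$, we have
$\Phi_x\Psi_x=\Psi_x^{q_x}\Phi_x$, the $x$th line is stable under $\Phi_x$, and $\Psi_x$ acts on that
line by $\zeta$. The map $Y\to\Spec P$ is proper, and its image is $X_\zeta$. Indeed, at a geometric
point of $X_\zeta$, the $\zeta$-eigenspace of $\Psi_x$ is non-zero. It is stable under $\Phi_x$ because
$\zeta^{q_x}=\zeta$, so it contains an eigenline of $\Phi_x$. The closed fibre of $Y$ is the whole of
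$(\mathbb{P}^1_k)^\Sigma$. By properness, every non-empty closed subset of $Y$ meets this fibre. Hence
$Y$ is connected, as is every closed subscheme containing the fibre.

Take a closed point $y$ of $Y$, and let $C$ be the completed local ring of
$(\mathbb{P}^1_\cO)^\Sigma$ at $y$. It is a domain of characteristic zero and dimension $1+s$. For each
$x$, choose a basis of $C^2$ whose first vector spans the $x$th line. Omitting the subscript $x$, the
conditions on the line say that in this basis
$$\Phi=\begin{pmatrix}\alpha&b\\0&q/\alpha\end{pmatrix},\qquad
\Psi=\begin{pmatrix}\zeta&c\\0&\zeta^{-1}\end{pmatrix},\qquad\mbox{so that}\quad
\Psi^q=\begin{pmatrix}\zeta&\nu c\\0&\zeta^{-1}\end{pmatrix}.$$
Here $\nu=1$ if $\zeta\ne1$, and $\nu=q$ if $\zeta=1$. Put $a=\alpha-\nu q/\alpha$ and
$\eta=\zeta-\zeta^{-1}$. The relation $\Phi\Psi=\Psi^q\Phi$ is then just $ac=\eta b$. Since $\ell$ is
odd and $\nu q\equiv1\pmod\ell$, we may use $a$ as a coordinate in place of $\alpha-1$. Therefore
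\begin{equation}\label{chart}
\widehat{\cO}_{Y,y}\cong C[[(a_x,b_x,c_x)_{x\in\Sigma},w_1,\dots,w_r]]/(a_xc_x-\eta b_x)_{x\in\Sigma}.
\end{equation}
Modulo $\m_C$, this ring has dimension $2s+r$. So $\dim Y\le h$, and the image of $Y$ under a closed
map also has dimension at most $h$.

Suppose that $\zeta\ne1$. The substitution $a_x\mapsto\eta a_x$, $b_x\mapsto a_xc_x$ maps the ring
(\ref{chart}) to $C[[(a_x,c_x)_x,w_1,\dots,w_r]]$. Every element of (\ref{chart}) is represented by a
series in monomials divisible by no product $a_xc_x$. Such monomials go to non-zero multiples of
distinct monomials, since
$$a^ib^j\longmapsto\eta^ia^{i+j}c^j,\qquad b^jc^i\longmapsto a^jc^{i+j}.$$
So the map is injective, and (\ref{chart}) is a domain. A connected Noetherian scheme whose local rings
at closed points are domains is irreducible. This proves the first part.

Suppose that $\zeta=1$. The eigenvalue $\alpha_x$, and hence $a_x$, is a global function on $Y$, and
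$a_x(\Psi_x-1)=0$. So $Y$ is the union of the closed subschemes $Y_J$ defined by $a_x=0$ for $x\in J$
and $\Psi_x=1$ for $x\notin J$. Each $Y_J$ contains the closed fibre, and by (\ref{chart}) its
completed local rings at closed points are power series rings over the rings $C$. So $Y_J$ is
irreducible. Let $Z_J$ be its image. At every point of $Z_J$ we have $\tr\Phi_x=\pm(1+q_x)$ for
$x\in J$, and $\Psi_x=1$ for $x\notin J$. Now define a $k((t))$-point by $w_i=0$ and
$$\Phi_x=1,\ \Psi_x=\begin{pmatrix}1&t\\0&1\end{pmatrix}\ (x\in J),\qquad
\Phi_x=\begin{pmatrix}1+t&0\\0&(1+t)^{-1}\end{pmatrix},\ \Psi_x=1\ (x\notin J).$$
It lies on $Z_J$, and the conditions just noted exclude it from every other $Z_{J'}$.
\end{Proof}

\section{The global deformation problem}\label{global}
We now return to the setting of Theorem~\ref{main}, taking $\cO$ so large that $\rho$ and $\rho_0$ are
lifts to $\GL_2(\cO)$ of one representation $\rb:G_F\to\GL_2(k)$. Until the end of
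section~\ref{patch}, we add the following to the hypotheses of the theorem.

\begin{assumption}\label{ass}\rm
\begin{itemize}
\item The determinant of $\rho_0$ is $\epsilon_\ell$.
\item For $v|\ell$, the field $F_v$ contains $\Z_{\ell^2}$, and $\rb|_{G_{F_v}}\cong V\otimes k$. In
particular, $[F:\Q]$ is even.
\item Away from $\ell$, both $\rho$ and $\rho_0$ are unramified outside a finite set $\Sigma$ of primes
not dividing $\ell$. For $x\in\Sigma$, the restriction $\rb|_{G_{F_x}}$ is trivial (so that
$q_x\equiv1\bmod\ell$), and $\rho(I_x)$ and $\rho_0(I_x)$ are unipotent.
\end{itemize}
\end{assumption}

Put $s=\#\Sigma$ and $W=\ad^0\rb$. Let $Q$ be a finite set of primes outside $\Sigma$ and not dividing
$\ell$. Consider the deformations of $\rb$ which have determinant $\epsilon_\ell$, are finite flat
above $\ell$, and are unramified at all other primes outside $\Sigma\cup Q$. They are represented by a
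complete Noetherian local $\cO$-algebra $R_Q$, which is topologically generated by the traces of a
universal lift $\rho_Q$ (\cite{Ma},~\cite{Ram}). We impose no condition at $\Sigma\cup Q$, but $\rho_Q$
is tame there because $\rb$ is unramified. Set
$$R_Q^\square=R_Q[[t_1,\dots,t_{3s}]],$$
where the $t_j$ are coordinates on the completion of $\mathrm{SL}_2^\Sigma$ at the identity, and let
$(g_x)_{x\in\Sigma}$ be the universal point of that completion.

We begin with the usual lemma behind the choice of $Q$ (compare \cite{DDT}, Theorem~2.49).

\begin{lemma}\label{cheb}
Let $n\ge1$, and let $\psi$ be a cocycle with non-zero class in $H^1(F,W(1))$. There is a
$\sigma\in G_{F(\zeta_{\ell^n})}$ such that $\rb(\sigma)$ has distinct eigenvalues and
$\psi(\sigma)\notin(\sigma-1)W(1)$.
\end{lemma}

\begin{Proof}
Write $F_n=F(\zeta_{\ell^n})$ and $H=\rb(G_{F_n})$, and identify $W(1)$ with $W$ over $F_n$. The group
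$H$ is normal in $\rb(G_{F_1})$ with cyclic quotient of odd order. By Clifford's theorem it is still
absolutely irreducible, so $W^H=0$. Let $\overline H$ be its projective image, and $E/F_n$ the
corresponding extension. We shall use the fact that a unipotent matrix $1+N\ne1$ acts on $W$ by a
single Jordan block, with fixed line $kN$.

We first show that $\psi|_{G_E}\ne0$. The restriction of $\psi$ to $F_n$ has non-zero class, as
$W^H=0$, so it would suffice to have $H^1(\overline H,W)=0$. By Dickson's theorem (\cite{DDT},
Theorem~2.47), either $\overline H$ has order prime to $\ell$, or it is isomorphic to $A_4$, $S_4$ or
$A_5$, or it is conjugate to $\mathrm{PSL}_2(k')$ or $\mathrm{PGL}_2(k')$ for a finite extension $k'$
of $\F_\ell$. Moreover $H^1(\mathrm{SL}_2(k'),\ad^0)=0$ if $\#k'\ne5$ (\cite{DDT}, Lemma~2.48). This
leaves three cases.
\begin{itemize}
\item $\ell=3$ and $\overline H\cong A_4$, $S_4$ or $A_5$. A Sylow $3$-subgroup has order $3$ and $W$
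is free over its group algebra, so $H^1(\overline H,W)=0$.
\item $\ell=5$ and $\overline H=\mathrm{PGL}_2(\F_5)$. If $U$ is the upper unipotent Sylow
$5$-subgroup, then $H^1(U,W)\cong\Hom(U,W_U)$. The element $\mathrm{diag}(2,1)$ acts on this line by
$2^{-2}=-1$, so again $H^1(\overline H,W)=0$.
\item $\ell=5$ and $\overline H\cong A_5$. The centraliser of $\overline H$ in $\mathrm{PGL}_2$ is
trivial, so the projective image of $G_F$ is $A_5$ or $S_5$. That of $G_{F_1}$ is therefore $A_5$, and
$[F_1:F]=4$ by hypothesis. Neither $A_5$ nor $S_5$ has a quotient of order $4$, so some $\gamma\in G_F$
has $\rb(\gamma)$ scalar and moves $\zeta_5$. It is central in $\mathrm{Gal}(E/F)$ and acts on $W(1)$ by
a scalar other than $1$. Hence $H^1(\mathrm{Gal}(E/F),W(1))=0$, which also gives $\psi|_{G_E}\ne0$.
\end{itemize}

The span $W'$ of $\psi(G_E)$ is thus a non-zero $H$-submodule of $W$. We claim that
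$W'\not\subset(g-1)W$ for some $g\in H$ with distinct eigenvalues. Suppose first that $\ell\nmid\#H$,
and take $0\ne X\in W'$. As $H$ spans the matrix algebra, some $g\in H$ has $\tr(Xg)\ne0$. Then
$X\notin(g-1)W$, and $g$ is semisimple and not scalar. If instead $\ell\mid\#H$, then $H$ contains
unipotent matrices $1+N$ and $1+N'$ with $N$ and $N'$ linearly independent. Every non-zero submodule of
$W$ contains both $N$ and $N'$. Since $W$ is self-dual of dimension $3$, it is irreducible, and $W'=W$.
By the list above, $\overline H$ has an element of order $2$, and any lift $g$ of it will do.

Choose $\tau\in G_{F_n}$ with $\rb(\tau)=g$, and $\gamma\in G_E$ with $\psi(\gamma)\notin(g-1)W$. As
$\psi(\gamma\tau)=\psi(\gamma)+\psi(\tau)$, one of $\tau$ and $\gamma\tau$ has the required properties.
\end{Proof}

\begin{proposition}\label{primes}
There is an $r\ge0$ with the following property. For every $n\ge1$, there is a set $Q_n$ of $r$ primes,
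outside $\Sigma$ and not dividing $\ell$, such that
\begin{itemize}
\item for $x\in Q_n$, we have $q_x\equiv1\pmod{\ell^n}$ and $\rb(\phi_x)$ has distinct eigenvalues;
\item the ring $P$ of section~\ref{tame} admits a surjection onto $R_{Q_n}^\square$ with
$$\Phi_x\longmapsto g_x\rho_{Q_n}(\phi_x)g_x^{-1},\qquad
\Psi_x\longmapsto g_x\rho_{Q_n}(\sigma_x)g_x^{-1}\qquad(x\in\Sigma).$$
\end{itemize}
\end{proposition}

\begin{Proof}
Let $Q$ be any set of primes as in the first condition. Define $\Sel_Q\subset H^1(F,W)$ by the
following local conditions $L_x$: finite flat above $\ell$, zero at $\Sigma$, unrestricted at $Q$, and
unramified elsewhere. Let $\Sel_Q^*\subset H^1(F,W(1))$ be defined by the orthogonal conditions. The
tangent vectors $R_Q^\square\to k[\varepsilon]/(\varepsilon^2)$ which send all the displayed matrices to
$1$ form the space $\Sel_Q\oplus k^{3s}$. So it suffices to arrange that $\#Q=r$ and
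$\dim\Sel_Q+3s\le r$.

Since $W$ and $W(1)$ have no global invariants, Wiles's formula (\cite{DDT}, Theorem~2.19; \cite{NSW},
\S8.7) reads
$$\dim\Sel_Q-\dim\Sel_Q^*=\sum_x\left(\dim L_x-\dim H^0(F_x,W)\right),$$
the sum being over all places. The primes above $\ell$ contribute at most $[F:\Q]$, by
Corollary~\ref{localterm}. Each real place contributes $-1$, and each prime of $\Sigma$ contributes
$-3$. Each prime of $Q$ contributes $\dim H^0(F_x,W(1))=1$, and the other primes contribute nothing.
Hence
$$\dim\Sel_Q+3s\le\dim\Sel_Q^*+\#Q.$$

Take $r=\dim\Sel_\emptyset^*$. The group $\Sel_Q^*$ is the kernel of the evaluation map from
$\Sel_\emptyset^*$ to the sum of the lines $W(1)/(\phi_x-1)W(1)$, $x\in Q$. While it is non-zero,
Lemma~\ref{cheb} and Chebotarev's theorem supply a further prime which lowers its dimension by one.
After $r$ steps it vanishes.
\end{Proof}

\section{Modules of $\ell$-adic modular forms}\label{forms}
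Here we construct the modules to be patched. Let $\Iw_x\subset\GL_2(\cO_{F_x})$ be the group of matrices
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\equiv0\pmod x$, and map it onto
$k_x^\times$ by $a/d$. We first state the known local properties of $\rho_\pi$. They hold over any
totally real field.

\begin{theorem}\label{compat}
Let $\pi$ be cuspidal of parallel weight $2$. Then $\epsilon_\ell^{-1}\det\rho_\pi$ is the finite order
character corresponding to the central character of $\pi$. For $v|\ell$, the representation $\rho_\pi$
is finite flat at $v$ if and only if $\pi_v$ is unramified. If the central character is trivial and
$x\nmid\ell$, then:
\begin{enumerate}
\item $\rho_\pi$ is unramified at $x$ if and only if $\pi_x$ is, and then $\tr\rho_\pi(\phi_x)$ is the
eigenvalue of the Hecke operator $T_x$.
\item $\rho_\pi(I_x)$ is unipotent if and only if $\pi_x^{\Iw_x}\ne0$. In that case, either $\pi_x$ is
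unramified and $\dim\pi_x^{\Iw_x}=2$, or $\tr\rho_\pi(\phi_x)=\pm(1+q_x)$.
\item If $\Iw_x$ acts on a non-zero vector of $\pi_x$ through a character $\mu$ of $k_x^\times$, then
$\tr\rho_\pi(\sigma_x)=\mu(\delta_x)+\mu(\delta_x)^{-1}$.
\end{enumerate}
\end{theorem}

Away from $\ell$, this is compatibility with the local Langlands correspondence (\cite{Ca},
\cite{Ta1}). At $\ell$, it is the compatibility completed in \cite{Sk}, together with the fact that the
finite flat representations are the crystalline ones with Hodge--Tate weights in $\{0,1\}$ (\cite{Ray},
\S2.3, and \cite{Br}).

Let $\Pi$ be the finite set of those $\pi$ with trivial central character and $\rb_\pi\cong\rb$ which
are unramified outside $\Sigma$ and have $\Iw_x$-fixed vectors for all $x\in\Sigma$. It is not empty,
since it contains the form giving $\rho_0$.

To obtain free modules, we add one more prime to the level, a standard device (compare \cite{DDT},
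\S4). Let $c$ be a complex conjugation. As $\rb(G_{F(\zeta_\ell)})$ spans the matrix algebra,
$\tr\rb(c\gamma)\ne0$ for some $\gamma\in G_{F(\zeta_\ell)}$. Chebotarev's theorem gives a prime
$x_0\notin\Sigma$ with
$$q_{x_0}\equiv-1\pmod\ell,\qquad\tr\rb(\phi_{x_0})\ne0.$$

Let $U_{0,n}\subset\GL_2(\mathbb{A}_F^\infty)$ be the product of the groups $\Iw_x$ for
$x\in\Sigma\cup Q_n\cup\{x_0\}$ and $\GL_2(\cO_{F_x})$ for all other $x$. Let $\Delta_x$ be the quotient
of $k_x^\times$ of order $\ell$ if $x\in\Sigma$, and of order $\ell^n$ if $x\in Q_n$. It is generated by
$\delta_x$. Put
$$\Delta_\Sigma=\prod_{x\in\Sigma}\Delta_x,\qquad\Delta_n=\Delta_\Sigma\times\prod_{x\in Q_n}\Delta_x,
\qquad U_n=\ker(U_{0,n}\to\Delta_n).$$

\begin{proposition}\label{modules}
There are an integer $m\ge1$ and, for every $n\ge1$, an $R_{Q_n}[\Delta_n]$-module $M_n$ such that:
\begin{enumerate}
\item $M_n$ is free of rank $m$ over $\cO[\Delta_n]$.
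\item For $x\in\Sigma\cup Q_n$, the element $\tr\rho_{Q_n}(\sigma_x)$ acts on $M_n$ as
$\delta_x+\delta_x^{-1}$.
\item Any element of $R_{Q_n}$ which vanishes at $\rho_\pi$ for all $\pi\in\Pi$ kills the coinvariants
$(M_n)_{\Delta_n}$.
\end{enumerate}
\end{proposition}

\begin{Proof}
As $[F:\Q]$ is even, there is a totally definite quaternion algebra $D$ over $F$ which is split at all
finite primes. Identify $(D\otimes_F\mathbb{A}_F^\infty)^\times$ with $\GL_2(\mathbb{A}_F^\infty)$, and
write $Z$ for its centre. Let $S_n$ be the module of $\cO$-valued functions on the finite set
$$D^\times\backslash\GL_2(\mathbb{A}_F^\infty)/U_nZ.$$
The stabiliser in $\Delta_n$ of the class of $g$ is a quotient of the finite group
$(g^{-1}D^\times g\cap U_{0,n}Z)/F^\times$. That group embeds in the image of $\Iw_{x_0}$ in
$\mathrm{PGL}_2(F_{x_0})$, which has pro-order prime to $\ell$ because
$\ell\nmid q_{x_0}(q_{x_0}-1)$. So the $\ell$-group $\Delta_n$ acts freely, and $S_n$ is free over the
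local ring $\cO[\Delta_n]$.

Consider the operators $T_x$ for $x\nmid\ell$ outside $\Sigma\cup Q_n\cup\{x_0\}$. Let $M_n$ be the
direct summand of $S_n$ on which all the $T_x-\tr\rho(\phi_x)$ are topologically nilpotent. It too is
free over $\cO[\Delta_n]$. By the Jacquet--Langlands correspondence \cite{JL},
$S_n\otimes\overline{\Q}_\ell$ is the direct sum of the spaces $(\pi^\infty)^{U_n}$, for $\pi$ cuspidal
of parallel weight $2$ and trivial central character, and of the functions factoring through the reduced
norm. The eigenvalues on the latter are traces of reducible Galois representations. Hence
$$M_n\otimes\overline{\Q}_\ell=\bigoplus_{\rb_\pi\cong\rb}(\pi^\infty)^{U_n}.$$

Every $\pi$ which contributes is unramified at $x_0$, by Theorem~\ref{compat}(2) and the choice of
$x_0$. So $\rho_\pi$ is a point of $R_{Q_n}$, and we let $R_{Q_n}$ act on $(\pi^\infty)^{U_n}$ through
this point. Then $\tr\rho_{Q_n}(\phi_x)$ acts as $T_x$. These traces generate $R_{Q_n}$ topologically,
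so $R_{Q_n}$ preserves $M_n$. The second assertion follows from Theorem~\ref{compat}(3), on decomposing
each summand under $\Delta_n$.

Finally, $(M_n)_{\Delta_n}$ is free over $\cO$, and after extension of scalars it becomes
$\bigoplus(\pi^\infty)^{U_{0,n}}$. For $x\in Q_n$ we have $q_x\equiv1\pmod\ell$ and
$\tr\rb(\phi_x)\ne\pm2$. By Theorem~\ref{compat}(2), the $\pi$ which occur in this sum are therefore
unramified at $Q_n$, so they are exactly the members of $\Pi$. This proves the third assertion. It also
shows that the rank of $M_n$ is
$$m=2^{r+1}\sum_{\pi\in\Pi}\prod_{x\in\Sigma}\dim\pi_x^{\Iw_x},$$
which is positive and independent of $n$.
\end{Proof}

\section{Patching at arbitrary level}\label{patch}
We keep the notation of the last three sections, and let $n$ tend to infinity.

\begin{theorem}\label{special}
Under Assumption~\ref{ass}, we have $\rho\cong\rho_\pi$ for some $\pi\in\Pi$.
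\end{theorem}

\begin{Proof}
Suppose not. For each $\pi\in\Pi$, choose $\gamma_\pi\in G_F$ with
$\tr\rho(\gamma_\pi)\ne\tr\rho_\pi(\gamma_\pi)$, and let $p_\pi\in\cO[X]$ be the minimal polynomial of
$\tr\rho_\pi(\gamma_\pi)$. The element
\begin{equation}\label{separate}
\prod_{\pi\in\Pi}p_\pi\left(\tr\rho_{Q_n}(\gamma_\pi)\right)\in R_{Q_n}
\end{equation}
kills $(M_n)_{\Delta_n}$. Its value at $\rho$ is a non-zero element $f_0\in\cO$ which does not depend
on $n$.

\medskip\noindent{\em Step I: the data at level $n$.} Put
$$A=\cO[[t_1,\dots,t_{3s},y_1,\dots,y_r]],\qquad\Lambda=A[\Delta_\Sigma].$$
These are complete local rings, and $\dim A=h$. Number the primes of $Q_n$ as $x_1,\dots,x_r$, and let
$1+y_i$ act on $M_n$ as $\delta_{x_i}$. Then $M_n[[t_1,\dots,t_{3s}]]$ is free of rank $m$ over
$$\Lambda_n=\Lambda/\left((1+y_i)^{\ell^n}-1\right)_{1\le i\le r}.$$
The ring $P$ acts on it through the surjection $P\to R_{Q_n}^\square$ of Proposition~\ref{primes}. A
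choice of basis gives an $\cO$-algebra map $\iota:P\to\mathrm{Mat}_m(\Lambda_n)$. The representation
$\rho$, together with $t_j\mapsto0$, gives an $\cO$-algebra map $\theta:P\to\cO$. Choose elements
$\tau_j$, $u_i$ and $f$ of $P$ lifting $t_j$, $\tr\rho_{Q_n}(\sigma_{x_i})-2$ and the element
(\ref{separate}) respectively. These data depend on $n$, but they always satisfy the following
conditions.
\begin{enumerate}
\item[(a)] For $x\in\Sigma$, the map $\iota$ kills the entries of $\Phi_x\Psi_x-\Psi_x^{q_x}\Phi_x$, and
$\iota(\tr\Psi_x)=\delta_x+\delta_x^{-1}$.
\item[(b)] $\iota(\tau_j)=t_j$ and $\iota(u_i)=y_i^2/(1+y_i)$.
\item[(c)] The entries of $\iota(f)$ lie in the ideal generated by the $t_j$, the $y_i$ and the
$\delta_x-1$ for $x\in\Sigma$.
\item[(d)] $\ker\theta\in X_1$, $\theta(\tau_j)=\theta(u_i)=0$ and $\theta(f)=f_0$.
\end{enumerate}
The first three come from the tame relation and Proposition~\ref{modules}. The last holds because
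$\rho$ has unipotent inertia at $\Sigma$ and is unramified at $Q_n$.

\medskip\noindent{\em Step II: the limit.} A $P$-module of length $m$ is killed by $\m_P^m$. So
$\iota(\m_P^m)\equiv0\pmod{\m_\Lambda}$, and hence $\iota(\m_P^{mj})\equiv0\pmod{\m_\Lambda^j}$ for
every $j$. Also, $\Lambda/\m_\Lambda^j$ is a quotient of $\Lambda_n$ for $n\ge j$. For fixed $j$, there
are thus only finitely many possibilities for $\iota$ modulo $\m_\Lambda^j$, for $\theta$ modulo
$\lambda^j$, and for the chosen elements modulo $\m_P^{mj}$. Along a diagonal subsequence, these
reductions are eventually constant for each $j$. In the limit we obtain maps
$$\iota:P\longrightarrow\mathrm{Mat}_m(\Lambda),\qquad\theta:P\longrightarrow\cO,$$
and elements $\tau_j,u_i,f\in P$, which still satisfy (a)--(d). From now on we use only these limits.

\medskip\noindent{\em Step III: supports.} For $\zeta^\ell=1$, let $N_\zeta\cong A^m$ be the quotient of
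$\Lambda^m$ on which $\delta_x=\zeta$ for all $x\in\Sigma$. Let $B\subset\End_AN_\zeta$ be the
commutative $A$-algebra generated by the image of $P$. It is finite over $A$. By (b), the quotient
$B/\m_PB$ is killed by $\lambda$, the $t_j$ and the $y_i^2$, so it has finite length. As $B$ is
$\m_P$-adically separated, it is finite over $P$ as well. Thus $N_\zeta$ is a finite $P$-module, and its
support is the image of $\Spec B$.

Now $B$ is non-zero and torsion-free over the domain $A$. Its minimal primes therefore meet $A$ in zero,
and every component of $\Spec B$ has dimension $h$. So the support of $N_\zeta$ is a non-empty union of
irreducible closed sets of dimension $h$, and it lies in $X_\zeta$ by (a). By
Proposition~\ref{components}, the support is all of $X_\zeta$ when $\zeta\ne1$, and it is a union of some
of the $Z_J$ when $\zeta=1$.

Take $\zeta\ne1$. Since $N_1/\lambda N_1=N_\zeta/\lambda N_\zeta$, the support of $N_1$ contains every
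point of characteristic $\ell$ of $X_\zeta$, that is, of $X_1$. Each $Z_J$ has such a point lying on no
other $Z_{J'}$. So every $Z_J$ occurs, and the support of $N_1$ is $X_1$.

\medskip\noindent{\em Step IV: the contradiction.} By (d) and Nakayama's lemma, the vector space
$N_1\otimes_{P,\theta}\cO[1/\ell]$ is non-zero. By (b) and (d), it is killed by the $t_j$ and the
$y_i^2$. Its quotient by the $t_j$ and the $y_i$ is therefore non-zero too. On this quotient, $f$ acts
as $0$ by (c), and as $f_0\ne0$ by (d).
\end{Proof}

\section{Modularity of Galois representations}\label{final}
It remains to remove Assumption~\ref{ass}. We use two standard facts.
\begin{itemize}
\item Suppose given a finite Galois extension $E/F$, and finite Galois extensions $F'_x/F_x$ at finitely
many places $x$. Then there is a finite soluble Galois extension $F'/F$, linearly disjoint from $E$,
whose completions above each such $x$ are isomorphic to $F'_x$ (\cite{CHT}, Lemma~4.1.2).
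\item Let $F'/F$ be a finite soluble Galois extension of totally real fields. A two-dimensional
$\ell$-adic representation of $G_F$ which is irreducible on $G_{F'}$ is modular if and only if its
restriction to $G_{F'}$ is (\cite{La}; see also \cite{Ge}, \S4).
\end{itemize}

\noindent{\em Proof of Theorem~\ref{main}.} By Theorem~\ref{compat}, the character
$\epsilon_\ell^{-1}\det\rho_0$ has finite order and is unramified above $\ell$. It is residually
trivial, so its order is a power of $\ell$. As $\ell$ is odd, we may twist $\rho_0$ by a power of this
character to arrange that $\det\rho_0=\epsilon_\ell$. Hypothesis (iii) is unaffected. Choose $\cO$ as in
section~\ref{global}.

We now prescribe local extensions. Let $v|\ell$, and let $K$ be the compositum of $F_v$ with the
unramified quadratic extension of $\Q_\ell$. By (i), the representations $\rb$ and $V\otimes k$ of $G_K$
agree on inertia, in suitable bases. The elements on which they agree form an open subgroup containing
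inertia. Its fixed field $F'_v$ is a finite unramified extension of $F_v$. Next, let $x\nmid\ell$ be a
prime where $\rho$ or $\rho_0$ ramifies. By Grothendieck's monodromy theorem, there is a finite Galois
extension $F'_x/F_x$ over which $\rb$ is trivial and both lifts have unipotent inertia. At the infinite
places, take $F'_x=\mathbb{R}$.

Apply the first fact, with $E$ the field cut out by $\rb$. This field contains $\zeta_\ell$, because
$\det\rb$ is the cyclotomic character. The resulting field $F'$ is totally real and has the same
ramification indices above $\ell$ as $F$. Linear disjointness preserves (ii), and $\rho_0|_{G_{F'}}$ is
modular by the second fact. So the hypotheses of Theorem~\ref{main} and Assumption~\ref{ass} hold over
$F'$. By Theorem~\ref{special}, $\rho|_{G_{F'}}$ is modular, and by the second fact so is $\rho$.
\hfill$\square$

\end{document}
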